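\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\swapnumbers

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Claim}[Thm]{Claim}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\begin{abstract}
Thompson proved that $p$-surgery, $p\geq 3$, on a fibered knot in $S^3$ with complicated monodromy never gives a reducible manifold, a toroidal manifold or a lens space. We give a short, self-contained proof. The two 1-parameter arguments of the original are replaced by a lemma on ideal polygons and by a single outermost arc argument.
\end{abstract}

\title[Surgery on complicated fibered knots]{A short proof of Thompson's theorem on surgery on complicated fibered knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

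\section{Introduction}

Let $X$ be the exterior of a knot $K$ in $S^3$. Filling $X$ with a solid torus whose meridian has slope $p/q$ produces a closed manifold $M$, the result of {\it $p/q$-surgery} on $K$. The core $K'$ of the new solid torus is the {\it dual knot}. An old problem is to decide for which $K$ the manifold $M$ can be a lens space.

We recall the work closest to ours. By Ni \cite{N}, a knot with a lens space surgery is fibered, and by Kronheimer, Mrowka, Ozsv\'ath and Szab\'o \cite{K-M-O-S}, the lens space is not $L(2,1)$ unless the knot is trivial. Thompson \cite{T} divided monodromies into {\it simple} and {\it complicated} ones, the simple ones being those which move some arc or curve a distance at most two in the arc and curve complex. She showed that if the monodromy is complicated and $p\geq3$, then $M$ is irreducible, atoroidal and not a lens space. So a non-trivial knot with a lens space surgery has simple monodromy. Related bounds on translation distance are due to Bachman and Schleimer \cite{B-S}, Stas \cite{S} and Cengiz \cite{C}. Cengiz's bound of three, for fibered knots in $S^3$ of genus at least two, stops one short of Schleimer's conjecture (see \cite{T}) that every fibered knot in $S^3$ is simple.

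The proofs in \cite{T, B-S, S, C} all move the fiber around the circle and study its tangencies with a second surface. In the lens space case Thompson needs another 1-parameter argument, quoted from the theory of thin position, which moves a Heegaard torus across a fixed fiber. The proof below uses neither. All surfaces meet transversely, so there are no saddles or centers to analyze, and the 2-complex and the three-colored graph of \cite{T} are not needed. The only critical points are those of a height function on $K'$.

Several ingredients are borrowed. The use of Euler characteristic to find one disk region comes from Section 4 of \cite{T}. Lemma \ref{polygon} takes the place of Remark 4 there, which treats an embedded disk by sweeping it with fibers; embedded disks in $I$-bundles are also studied by Masur and Schleimer \cite{M-S}. Our lemma needs only a null-homotopy, so circles of intersection in the disk can be left where they are. We position $K'$ by Gabai's thinning move \cite{G}, measured as in Ozawa's trunk \cite{O}, and we include the short argument. The last step adapts the method of Haken's lemma, as used for Heegaard splittings by Kobayashi \cite{K} and Hartshorn \cite{H}.

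Section 2 states the theorem, proves the one proposition on which it rests, and deduces the reducible and toroidal cases. Section 3 treats lens spaces. Section 4 observes that the same proof gives Thompson's extensions to other 3-manifolds.

\section{Half-disks, and the first two cases}

Throughout, $K$ is a non-trivial fibered knot with fiber $F$ and monodromy $h$. We write $X=F\times[0,1]/(x,1)\sim(h(x),0)$ and identify $F$ with $F\times0$. Recall that $X$ is irreducible and that the free group $\pi_1F$ is the kernel of $\pi_1X\to\mathbb Z$. A properly embedded arc in $F$ is {\it essential} if it does not cut off a disk. A simple closed curve in $F$ is {\it essential} if it is neither contractible nor parallel to $\partial F$.

\begin{Def}[\cite{T}]
Split $X$ into $A=F\times[0,\frac12]$ and $B=F\times[\frac12,1]$. A {\it product disk} or {\it product annulus} in $A$ or $B$ is, up to level-preserving isotopy, the product of an essential arc or curve with the interval. The monodromy is {\it simple} if some product disk or annulus in $A$ misses some product disk or annulus in $B$, and {\it complicated} if not.
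\end{Def}

As in the arguments of \cite{T}, isotopies may move the ends of an arc along $\partial F$. We use the definition only in the following form.

\begin{itemize}
\item[$(*)$] {\it If $a$ and $b$ are essential arcs or curves, and each of $b$ and $h(b)$ can be isotoped off $a$, then $h$ is simple.}
\end{itemize}

\noindent Indeed, isotope $b$ from a position missing $a$ to a position missing $h^{-1}(a)$. The track of this isotopy in $B$ is disjoint from $a\times[0,\frac12]$.

\begin{Thm}[Thompson]\label{Main}
Suppose the non-trivial fibered knot $K\subset S^3$ has complicated monodromy, and let $M$ be the result of $p/q$-surgery on $K$, where $p\geq3$. Then $M$ is (1) irreducible, (2) atoroidal, and (3) not a lens space.
\end{Thm}

We begin with a fact about the surface $F$ alone.

\begin{Lem}\label{polygon}
Let $a_1,b_1,\dots,a_m,b_m$ be essential arcs in $F$, with any two $a_i$ disjoint or equal, and any two $b_j$ disjoint or equal. Suppose these arcs, joined in this cyclic order by paths in $\partial F$, form a null-homotopic loop. Then some $b_j$ can be isotoped off some $a_i$.
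\end{Lem}

\begin{proof}
Give the interior of $F$ a complete hyperbolic metric of finite area, and straighten each arc to a geodesic with both ends in the cusp. Two such geodesics cross finitely often, and they fail to cross exactly when the arcs can be isotoped apart. Call the lifts of the $a_i$ to $\mathbb H^2$ {\it $a$-lines}, and the lifts of the $b_j$ {\it $b$-lines}. No two $a$-lines cross, and no two $b$-lines cross. The loop lifts to a closed ideal polygon, possibly self-crossing, whose sides are alternately $a$-lines and $b$-lines.

The {\it weight} of an $a$-line is the number of $b$-lines crossing it. Let $a$ be an $a_i$ whose lifts have least weight, and suppose that every $b_j$ crosses $a$. Finitely many lifts of $a$ are crossed by $b$-sides of the polygon. Among the open half-planes they bound, choose one, $H$, which is minimal under inclusion, and let $\ell$ be its boundary line. {\it No $b$-side lies in $H$}, since a lift of $a$ crossing that side would bound a smaller half-plane.

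Let $\sigma$ be a $b$-side crossing $\ell$, and let $\ell'$ be the $a$-side adjacent to $\sigma$ at its end in $H$. Since $\ell'$ cannot cross $\ell$, it lies in $H$. Suppose a $b$-line $c$ crosses $\ell'$ but not $\ell$ (Figure \ref{fig}). Then $c$ bounds a half-plane $H'\subset H$ containing one end of $\ell'$. The $b$-side at that end cannot cross $c$, so it lies in $H'\subset H$, which is impossible. Thus every $b$-line crossing $\ell'$ also crosses $\ell$. But $\sigma$ crosses $\ell$ and not $\ell'$. So $\ell'$ has smaller weight than $\ell$, contrary to the choice of $a$.
\end{proof}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.65]
\fill[gray!15] (8,0) arc (0:180:4) -- cycle;
\draw (-3,0)--(9,0);
\draw[very thick] (8,0) arc (0:180:4);
\draw[very thick] (5.5,0) arc (0:180:1.75);
\draw (2,0) arc (0:180:2);
\draw[dashed] (7.5,0) arc (0:180:1.5);
\draw[dashed] (6.9,0) arc (0:180:0.7);
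\node at (7.2,3.2) {$\ell$};
\node at (3.2,2.15) {$\ell'$};
\node at (-1.7,1.7) {$\sigma$};
\node at (6.3,1.85) {$c$};
\node at (4.6,3.2) {$H$};
\end{tikzpicture}
\caption{The line $c$ would trap a $b$-side in $H$}
\label{fig}
\end{figure}

Let $P$ be a compact connected surface properly embedded in $X$, whose boundary is a non-empty family of non-contractible curves in $\partial X$. A {\it half-disk} for $P$ is an embedded disk $E\subset X$, transverse to $P$, with $\partial E=\alpha\cup\beta$, where $\alpha$ is an arc in $P$ and $\beta=E\cap\partial X$ spans one of the annuli into which $\partial P$ cuts $\partial X$. The interior of $E$ is allowed to cross $P$.

\begin{Prop}\label{half}
Suppose $h$ is complicated, $F$ is transverse to $P$, and $\partial F$ meets $\partial P$ minimally, in $2e>0$ points. If $e+\chi(P)>0$, then $F$ contains a half-disk for $P$.
\end{Prop}

\begin{proof}
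If one of the $e$ arcs of $P\cap F$ is inessential in $F$, an outermost such arc cuts off a half-disk. Suppose instead that all are essential.

Cut $P$ along these arcs, ignoring any circles of $P\cap F$. The result has Euler characteristic $e+\chi(P)>0$, so one piece is a disk $D$. Cut $X$ along $F$ and view $\partial D$ as a loop in $F\times[0,1]$. Each of its sides on $\partial P$ spans $\partial F\times[0,1]$, so its other sides alternate between the bottom and the top. Call them $a_1\times0,\ b_1\times1,\ \dots,\ a_m\times0,\ b_m\times1$. All the $a_i$ and all the $h(b_j)$ are arcs of $P\cap F$, so any two of them are disjoint or equal.

The loop $\partial D$ is null-homotopic in $X$, hence in $F\times[0,1]$, and so its projection is null-homotopic in $F$. By Lemma \ref{polygon}, some $b_j$ can be isotoped off some $a_i$. So can $h(b_j)$, and $(*)$ says that $h$ is simple, a contradiction.
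\end{proof}

Now let $S\subset M$ be any sphere or torus meeting $K'$ transversely in $n>0$ points, and put $P=S\cap X$. The surgery slope meets $\partial F$ in $p$ points, so
\begin{equation}\label{count}
e+\chi(P)\ \geq\ \frac{pn}{2}-n\ >\ 0,
\end{equation}
and there is a half-disk $E$. Extended radially through the surgery solid torus, $E$ becomes a disk between an arc $u$ of $K'-S$ and an arc in $S$, with interior missing $K'$. To {\it slide $K'$ across $E$} is to isotope $u$ across this disk into $S$. Only the knot moves, so it does not matter that the disk may cross $S$. Both ends of $u$ leave $S$ on the side where $E$ meets $\alpha$. Pushing the new arc to the other side therefore lowers $n$ by two. By induction, {\it every sphere or torus in $M$ can be isotoped into $X$.}

\medskip

\noindent{\it Proof of Theorem \ref{Main}, Case 1.} Every sphere in $X$ bounds a ball, so $M$ is irreducible.

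\medskip

\noindent{\it Case 2.} Suppose $T$ is an incompressible torus in $M$. Isotope it into $X$, and remove the contractible curves of $T\cap F$ by the usual innermost disk argument. As $\pi_1T$ cannot lie in the free group $\pi_1F$, the remaining curves cut $T$ into annuli, one of which runs from a curve $a\times0$ to a curve $b\times1$. Then $b$ is homotopic, hence isotopic, to $a$, while $h(b)$ is disjoint from or equal to $a$. By $(*)$, $a$ is parallel to $\partial F$.

So, up to conjugacy, $\pi_1T$ lies in the centralizer of $\lambda=[\partial F]$. The centralizer of $\lambda$ in $\pi_1F$ is $\langle\lambda\rangle$, and the meridian of $K$ commutes with $\lambda$ and generates $\pi_1X/\pi_1F$. Hence the centralizer in $\pi_1X$ is $\pi_1\partial X$. This group has cyclic image in $\pi_1M$, contradicting the incompressibility of $T$. \qed

\section{Main theorem, the lens space case}

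Suppose $M$ is a lens space. We first dispose of a degenerate position.

\begin{Claim}\label{level}
$K'$ cannot be isotoped into a Heegaard torus $T$.
\end{Claim}

\begin{proof}
Suppose $K'\subset T$. Since $K'$ generates $H_1(M)\neq0$, the surface $P=T\cap X$ is an annulus, and it cuts $X$ into solid tori $V_1$ and $V_2$. A component $z$ of $\partial P$ meets the surgery slope once, so it is not parallel to $\partial F$. As $\chi(P)=0$, Proposition \ref{half} gives a half-disk $E$, say with $\partial E\subset\partial V_1$. The curves $\partial E$ and $z$ generate $\pi_1\partial V_1$, and hence $\pi_1V_1$. The first is null-homotopic in $X$ and the second lies in $V_2$. By van Kampen's theorem $\pi_1X$ is then cyclic, although it contains $\pi_1F$.
\end{proof}

\noindent{\it Step 1: Choosing the torus.} Take a height function $M\to[0,1]$ whose extreme levels are the cores of the two Heegaard solid tori and whose other levels are Heegaard tori. Put $K'$ in general position. Its critical values cut $(0,1)$ into intervals, on each of which the number of points of $K'$ in a level is constant. Let $n$ be the largest of these numbers, and call an interval {\it wide} if it attains $n$. Isotope $K'$ to minimize first $n$ and then the number of wide intervals.

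Fix a level $T$ in a wide interval $J$, and put $P=T\cap X$. Call a half-disk for $P$ {\it upper} or {\it lower} according as its arc $\beta$ lies above or below $T$. Both kinds exist. Indeed, $K'$ has a local maximum at the top of $J$ and a local minimum at the bottom. The arc of $K'-T$ through either has no other critical point, so it is parallel into $T$ by a disk missing the rest of $K'$.

\begin{Claim}\label{meet}
Every upper half-disk meets every lower half-disk.
\end{Claim}

\begin{proof}
Given a disjoint pair, slide $K'$ across both. If $n=2$ this puts $K'$ in $T$, contrary to Claim \ref{level}. If $n>2$, the two new arcs in $T$ share at most one endpoint. If they share one, tilt their union to make it monotone. If they share none, push the arc that came from above slightly below $T$, with one maximum, and push the other slightly above $T$, with one minimum. Either way, each level in $J$ now meets $K'$ at most $n-2$ times, and at heights outside $J$ we have only deleted parts of $K'$. So $n$ or the number of wide intervals has dropped, a contradiction.
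\end{proof}

\noindent{\it Step 2: Choosing the fiber.} From now on $P$ is fixed. By a {\it fiber} we mean a surface isotopic to $F$ and transverse to $P$, whose boundary meets $\partial P$ minimally. By \eqref{count} and Proposition \ref{half}, every fiber contains a half-disk. Turning $M$ upside down if necessary, we may assume that some fiber contains an upper one.

Consider transverse pairs $(F,E)$, where $F$ is a fiber containing an upper half-disk and $E$ is a lower half-disk missing $\partial F$. Such pairs exist, because $\partial F$ crosses the annulus containing $\beta$ in spanning arcs, and $\beta$ can be made parallel to these by moving its ends along $\partial P$. Choose a pair for which $F\cap E$ has the fewest components. By Claim \ref{meet} there is at least one. Each is a circle, or an arc with both ends on $\alpha$.

If there are circles, one that is innermost on $E$ bounds a disk in $E$ and a disk in $F$, and these together bound a ball $Z$. If there are none, let $Z$ be a disk cut from $E$ by an outermost arc, on the side away from $\beta$. In both cases $F\cup Z$ collapses to $F$, so a thin regular neighborhood of $F\cup Z$ is a product. Let $F'$ be the component of its frontier on the side of $Z$, taken transverse to $P$. Then $F'$ is a fiber disjoint from $F$, its boundary misses $E$, and $F'\cap E$ has fewer components than $F\cap E$.

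By minimality $F'$ contains no upper half-disk, so it contains a lower one. That half-disk misses the upper half-disk in $F$, contradicting Claim \ref{meet}. This completes the proof of Theorem \ref{Main}. \qed

\section{Fibered knots in other 3-manifolds}

Following a suggestion of Futer, Thompson extended her theorem to other ambient manifolds and to surfaces of genus $g$, for slopes meeting $\partial F$ at least $2g+2$ times \cite[Theorems 5 and 6]{T}. The proof above gives these results too.

\begin{Thm}
Let $K$ be a fibered knot in a closed orientable 3-manifold, with fiber $F$ of positive genus and complicated monodromy. Let $M$ be obtained by surgery along a slope whose geometric intersection number with $\partial F$ is $d$. Let $G\subset M$ be a closed connected orientable surface of genus $g\geq1$, and suppose $d\geq2g+1$. Then $K'$ can be isotoped off $G$. If $G$ is a Heegaard surface, then $K'$ can also be isotoped into $G$.
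\end{Thm}

\begin{proof}
Since $d[K']=0$ in $H_1(M)$, the number $n$ of points in a transverse intersection of $K'$ with $G$ is even. If $n>0$, then $P=G\cap X$ satisfies
$$
e+\chi(P)=\frac n2(d-2)+2-2g\ \geq\ d-2g\ >\ 0.
$$
With this in place of \eqref{count}, sliding across half-disks proves the first assertion. If the second failed, Claim \ref{level} would hold for $G$. Steps 1 and 2, applied to a height function with levels parallel to $G$ and spines of the handlebodies as extreme levels, would then give the same contradiction as before.
\end{proof}

\end{document}
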